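\documentclass{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=3.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\GF}{\operatorname{GF}}
\newcommand{\AG}{\operatorname{AG}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Unavoidable flats in dense binary matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05B35; Secondary 05D10, 05C35}
\keywords{Unavoidable flats, binary matroids, chordal matroids, degree-boundedness}

\begin{document}

\begin{abstract}
We prove that a simple binary matroid whose size is a sufficiently large multiple of its rank has a large flat that is a circuit, the cycle matroid of a complete graph or of a balanced complete bipartite graph, an affine geometry, or a projective geometry. None of these five outcomes can be omitted. We also find the unavoidable flats of binary matroids that have a long circuit.
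\end{abstract}
\maketitle

\section{Introduction}

Much of extremal combinatorics asks which substructures are forced by density. K\"uhn and Osthus~\cite{KO} proved that a graph of large average degree has a large complete bipartite subgraph or an induced subdivision of any prescribed graph. Together with Ramsey's Theorem, this gives the following basic result in the theory of degree-boundedness~\cite{DM}. Polynomial bounds for graphs with no long induced cycle were obtained by Bonamy et al.~\cite{BBPRTW}.

\begin{theorem}\label{thm:graphs}
For every integer $k\geq 3$, every simple graph of sufficiently large average degree has an induced subgraph that is $K_k$, $K_{k,k}$, or a cycle of length at least $k$.
\end{theorem}

The induced substructures of a matroid are its flats. Geelen and Kroeker~\cite{GK} showed that a simple matroid of large rank over a fixed prime field has a large flat that is independent, an affine geometry, or a projective geometry. This has been extended to all finite fields~\cite{GKN} and to matroids that exclude a uniform minor~\cite{GeUniform}. Ge~\cite{Ge} brought connectivity into the problem. He proved that a $2$-connected regular matroid of large rank has a large $2$-connected graphic flat, and he listed the graphs that must occur, building on work of Allred, Ding, and Oporowski~\cite{ADO}.

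Dense binary matroids are known to have large cliques as minors~\cite{GW} but, as far as we know, the flats that they must contain have not been determined. Our main result is the analogue of Theorem~\ref{thm:graphs} for all binary matroids. We identify a flat $F$ of $M$ with $M|F$.

\begin{theorem}\label{thm:main}
For every integer $k\geq 3$, there is an integer $f_{\ref{thm:main}}(k)$ such that every simple binary matroid $M$ with $|E(M)|>f_{\ref{thm:main}}(k)\,r(M)$ has a flat isomorphic to one of the following:
\begin{enumerate}[(i)]
\item a circuit with at least $k$ elements;
\item $M(K_k)$;
\item $M(K_{k,k})$;
\item $\AG(k-1,2)$; or
\item $\PG(k-1,2)$.
\end{enumerate}
\end{theorem}

For $k\geq 5$, every outcome is needed. Indeed, dense graphs of girth five, complete graphs, complete bipartite graphs, affine geometries, and projective geometries give five families of unbounded density, and each family avoids all of the outcomes but one. When $M$ is regular and $k\geq 4$, outcomes (iv) and (v) cannot occur, so the flat is the cycle matroid of a graph from Theorem~\ref{thm:graphs}.

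A \emph{hole} is a circuit that is also a flat. Theorem~\ref{thm:main} is derived from the following Tur\'an-type result.

\begin{theorem}\label{thm:turan}
For all integers $\ell\geq 3$ and $t\geq 1$, there is an integer $f_{\ref{thm:turan}}(\ell,t)$ such that if a simple binary matroid $M$ has no $M(K_{t,t})$-restriction and no hole with more than $\ell$ elements, then $|E(M)|\leq f_{\ref{thm:turan}}(\ell,t)\,r(M)$.
\end{theorem}

Binary Sidon sets have no $M(K_{2,2})$-restriction and can have $\Omega(2^{r/2})$ elements in rank $r$; see~\cite{GeKST}. Thus forbidding long holes lowers the extremal function from exponential to linear.

Our methods also give a matroid version of the theorem of Galvin, Rival, and Sands~\cite{GRS} that a graph with a long path has a long induced path or a large complete bipartite subgraph. Call a simple connected binary matroid a \emph{ladder} if it has two distinct elements such that every circuit containing both is spanning. Ge, Oxley, and Singh~\cite{GOS} described all ladders explicitly. The regular ones are cycle matroids of the clean ladders that appear in~\cite{ADO,Ge}.

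\begin{theorem}\label{thm:circuit}
For every integer $k\geq 3$, there is an integer $f_{\ref{thm:circuit}}(k)$ such that every simple binary matroid having a circuit with at least $f_{\ref{thm:circuit}}(k)$ elements has a flat that is a ladder of rank at least $k$ or is isomorphic to $M(K_k)$, $M(K_{k,k})$, $\AG(k-1,2)$, or $\PG(k-1,2)$.
\end{theorem}

The proofs of Theorem~\ref{thm:graphs} work with vertices and their neighborhoods. A binary matroid has no vertices, need not have small cocircuits, and in general has no decomposition into graphic and cographic pieces. We work instead with a metric that, when there are no long holes, is comparable to the distance introduced in~\cite{Ge}. In Section~\ref{sec:split}, we prove a splitting theorem: if many vectors are pairwise joined by bounded sums of elements, then many of these sums pass through a single vector. In Section~\ref{sec:distance}, we show that geodesics with nearby ends stay close together, as they do in a hyperbolic space. Section~\ref{sec:local} combines these results to show that a dense graph of short circuits has a dense subgraph within a ball of bounded radius. In Section~\ref{sec:proofs}, we repeatedly pass to such a ball and contract a bounded set of elements. This last step is modeled on the splitter game of Grohe, Kreutzer, and Siebertz~\cite{GKS}.

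The bounds that we obtain are enormous, and the proofs apply only over $\GF(2)$. For graphs, Wei\ss auer~\cite{Weissauer} showed that large tree-width can replace large average degree in Theorem~\ref{thm:graphs}. We have not been able to decide whether large branch-width can replace density in Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Undefined terminology follows~\cite{Oxley}. Logarithms have base two, and $[n]=\{1,2,\dots,n\}$. From now on, $M$ is a simple binary matroid, and its ground set $E$ is a set of nonzero vectors in a vector space $V$ over $\GF(2)$. For $X\subseteq E$, we write $\spn X$ for the span of $X$ and $\sigma(X)$ for its sum. Thus $\cl(X)=E\cap\spn X$. A \emph{cycle} is a set with sum zero.

Let $Z$ be a subspace of $V$. A \emph{circuit modulo $Z$} is a minimal nonempty subset of $E$ whose sum is in $Z$. For $A\subseteq E-Z$, the \emph{components of $A$ modulo $Z$} are the components of the matroid on $A$, not necessarily simple, that is represented by the images in $V/Z$. If $B$ is such a component, $W\subseteq A\cup(E\cap Z)$, and $\sigma(W)\in Z$, then $\sigma(W\cap B)\in Z$. When $Z$ is spanned by elements of $M$, we denote by $M/Z$ the simple matroid formed by the nonzero images of $E$ in $V/Z$.

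\begin{lemma}\label{lem:two functionals}
Let $B\subseteq E-Z$ have just one component modulo $Z$. Let $\varphi$ and $\psi$ be linear functionals on $V$, neither of which vanishes on $\spn B\cap Z$. Then $B$ contains a circuit $P$ modulo $Z$ with $\varphi(\sigma(P))=\psi(\sigma(P))=1$.
\end{lemma}

\begin{proof}
Represent each $e\in B$ by $(e+Z,\varphi(e),\psi(e))$, and adjoin $a=(0,1,0)$ and $b=(0,0,1)$ to get a matroid $N$. Since $N/\{a,b\}$ is connected, $B$ lies in one component of $N$. By hypothesis, each of $a$ and $b$ is in a circuit of $N$, and this circuit meets $B$. Hence some circuit of $N$ contains both $a$ and $b$. Removing them from it gives $P$.
\end{proof}

\subsection{Ramsey theorems}
Besides Ramsey's Theorem, we use the following results. The first three may be found in~\cite{RamseyBook}. The fourth is a standard consequence of K\"onig's Lemma; see~\cite{KM}. In each, $N$ is sufficiently large in terms of the other parameters.

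\begin{enumerate}[(R1)]
\item If the pairs consisting of a $p$-subset and a $q$-subset of $[N]$ are colored with $c$ colors, then there are $n$-subsets $I$ and $J$ of $[N]$ such that all pairs with first member in $I$ and second member in $J$ have the same color.
\item (Erd\H os and Rado.) For every function $x_{ij}$ of the pairs $i<j$ in $[N]$, there is an $n$-subset of $[N]$ on which $x_{ij}$ is constant, an injective function of $i$, an injective function of $j$, or an injective function of $(i,j)$.
\item (Graham, Leeb, and Rothschild.) If the nonzero vectors of $\GF(2)^N$ are $2$-colored, then the nonzero vectors of some $n$-dimensional subspace all have the same color.
\item Let $g$ be a function. If each pair $i<j$ in $[N]$ has a color from $[g(i)]$, then there is an $n$-subset of $[N]$ on which the color depends only on $i$.
\end{enumerate}

\subsection{Bicliques}
A \emph{$t$-biclique} of $M$ consists of distinct vectors $a_1,\dots,a_t$ and distinct vectors $b_1,\dots,b_t$ such that $a_i+b_j\in E$ for all $i$ and $j$. From a $4^t$-biclique we can greedily choose a $t$-biclique whose $2t$ vectors are linearly independent. Its sums form an $M(K_{t,t})$-restriction. The first paragraph of the next proof uses (R3) as in~\cite{GK}.

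\begin{lemma}\label{lem:biclique flats}
For every $k\geq 3$, there is an integer $f_{\ref{lem:biclique flats}}(k)$ such that if $M$ has an $f_{\ref{lem:biclique flats}}(k)$-biclique, then $M$ has a flat isomorphic to $M(K_k)$, $M(K_{k,k})$, $\AG(k-1,2)$, or $\PG(k-1,2)$.
\end{lemma}

\begin{proof}
Let $s$ be the value of $N$ in (R3) for $n=k$. Suppose that $E$ contains a coset $v+U$ of an $s$-dimensional subspace $U$. Then $U$ has a $k$-dimensional subspace $U'$ whose nonzero vectors are all in $E$ or all outside $E$. In the first case, we have a flat isomorphic to $\PG(k-1,2)$. In the second, $v+U''$ is a flat isomorphic to $\AG(k-1,2)$ for every hyperplane $U''$ of $U'$. So assume that $E$ contains no such coset.

By (R1), a sufficiently large biclique yields disjoint sets $A$ and $B$ of $(2k+1)s$ vectors each such that $A\cup B$ is linearly independent, $A+B\subseteq E$, and whether a sum of $p$ members of $A$ and $q$ members of $B$ is in $E$ depends only on its \emph{type} $(p,q)$. Set aside $s$ members of each of $A$ and $B$, leaving $A'$ and $B'$. If a subset of $A'\cup B'$ has its sum in $E$, then its type satisfies $p,q<s$. Otherwise, exchanging $s$ of its members independently with the vectors set aside would give a forbidden coset.

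Among the subsets of $A'\cup B'$ of even size with sum in $E$, take a largest one, and split it into two halves of equal size. Choose $2k$ disjoint subsets of $A'\cup B'$, of which $k$ have the type of the first half and $k$ have the type of the second. Let $x_1,\dots,x_k$ and $y_1,\dots,y_k$ be their sums. Then $x_i+y_j\in E$ for all $i$ and $j$ while, by maximality, no sum of $4,6,8,\dots$ of these $2k$ vectors is in $E$. If some $x_i+x_{i'}$ is in $E$, then all such sums with $i\neq i'$ are, and they form a flat isomorphic to $M(K_k)$. The same holds for the $y_j$. Otherwise, the vectors $x_i+y_j$ form a flat isomorphic to $M(K_{k,k})$.
\end{proof}

\subsection{Matroids with no long holes}
Fix an integer $\ell\geq 3$. A circuit is \emph{short} if it has at most $\ell$ elements, and $M$ is \emph{$\ell$-chordal} if all of its holes are short. Binary matroids with such conditions on chords have been studied in~\cite{CFK,DO}. Every flat of an $\ell$-chordal matroid is $\ell$-chordal. Part (i) of the next lemma is due to Douthitt and Oxley~\cite[Lemma~2.1]{DO}.

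\begin{lemma}\label{lem:contract}
Let $Z$ be a subspace spanned by elements of $M$.
\begin{enumerate}[(i)]
\item If $M$ is $\ell$-chordal, then so is $M/Z$.
\item For all $t$ and $s$, there is an integer $f_{\ref{lem:contract}}(t,s)$ such that if $M$ has no $t$-biclique and $\dim Z\leq s$, then $M/Z$ has no $f_{\ref{lem:contract}}(t,s)$-biclique.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we may assume that $Z=\spn e$. Given a hole of $M/Z$, form $C\subseteq E$ by choosing one preimage of each of its elements. If we can arrange that $\sigma(C)=0$, then $C$ is a hole of $M$. Otherwise, the preimages are unique and $C\cup\{e\}$ is a hole of $M$. For (ii), a biclique of $M/Z$ lifts to elements $a_i+b_j+z_{ij}$ of $M$ with $z_{ij}\in Z$. By (R1), we can make $z_{ij}$ constant on a $t\times t$ subarray.
\end{proof}

\begin{lemma}\label{lem:tree}
Let $C$ be a circuit of an $\ell$-chordal matroid. There is a tree $T_C$, with edges labeled by elements of $\cl(C)$, such that the pendant edges are labeled bijectively by $C$ and the edges at each internal vertex are labeled bijectively by a short circuit. The label of an edge is the sum of the pendant labels on either side of it.
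\end{lemma}

\begin{proof}
If $C$ is short, take a star. Otherwise, there is an element $g\in\cl(C)-C$, and $C$ has a partition $(C_1,C_2)$ with $\sigma(C_1)=\sigma(C_2)=g$ and $|C_1|,|C_2|\geq 2$. Each $C_i\cup\{g\}$ is a smaller circuit. Take their trees and glue them along the edges labeled by $g$. The last assertion follows by adding the circuits at the vertices on one side of the edge.
\end{proof}

Let $\Gamma(M)$ be the graph on $E$ in which two elements are adjacent when some short circuit contains both. We write $d$ for the distance in $\Gamma(M)$.

\begin{lemma}\label{lem:basic}
Let $M$ be $\ell$-chordal, and let $X$ and $Y$ be nonempty subsets of $E$.
\begin{enumerate}[(i)]
\item Every cycle is a symmetric difference of short circuits.
\item Any two elements of a circuit $C$ are joined in $\Gamma(M)$ by a path of length at most $|C|$ with all of its vertices in $\cl(C)$. Conversely, if $1\leq d(e,f)\leq s$, then $e$ and $f$ lie in a circuit with at most $s\ell$ elements.
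\item If $g\in\cl(X)$, then $d(g,X)\leq\log r(X)$.
\item If $\spn X\cap\spn Y\neq\{0\}$, then $d(X,Y)\leq 2\log r(X\cup Y)+1$.
\item The set $X$ fails to be an independent flat if and only if there is a short circuit $Q$ with $|Q-X|\leq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) and the first assertion of (ii) are immediate from Lemma~\ref{lem:tree}. The converse in (ii) holds because the union of the short circuits along a path is connected.

For (iii), assume that $g\notin X$, take a circuit $C$ with $C-X=\{g\}$, and root $T_C$ at the edge labeled by $g$. There are at most $r(X)$ other pendant edges, and every internal vertex has at least two children. Thus one of these edges is reached after passing at most $\log r(X)$ internal vertices.

For (iv), we may assume that $X\cap Y=\emptyset$. Some circuit contained in $X\cup Y$ meets both sets, so there is a path from $X$ to $Y$ within $\cl(X\cup Y)$. By (iii), each vertex of this path is within distance $\log r(X\cup Y)$ of $X$ or of $Y$, and (iv) follows.

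For (v), the set $X$ fails to be an independent flat exactly when there is a circuit $C$ with $|C-X|\leq 1$. Root $T_C$ at a pendant edge, using the one labeled by $C-X$ if this set is nonempty. The circuit at an internal vertex farthest from the root is the required $Q$.
\end{proof}

\section{The splitting theorem}\label{sec:split}

The main result of this section is Theorem~\ref{thm:split}. We begin with a condition that forces a biclique.

An \emph{array} of \emph{width} $m$ and \emph{order} $n$ in $M$ consists of elements $x^1_{ij},\dots,x^m_{ij}$ of $E$ and vectors $a_i$ and $b_j$, for $i,j\in[n]$, such that
\[
x^1_{ij}+\dots+x^m_{ij}=a_i+b_j .
\]
For $S\subseteq[m]$, let $x^S_{ij}=\sum_{\mu\in S}x^\mu_{ij}$. We say that $S$ \emph{varies along rows} if $x^S_{ij}\neq x^S_{ij'}$ whenever $j\neq j'$, and that $S$ \emph{varies along columns} if $x^S_{ij}\neq x^S_{i'j}$ whenever $i\neq i'$. The array is \emph{irreducible} if, for every $S\subseteq[m]$, either $S$ varies along rows or $[m]-S$ varies along columns. This property is preserved by taking subarrays and by transposition.

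\begin{lemma}\label{lem:array}
For all $\ell$, $t$, and $m$, there is an integer $f_{\ref{lem:array}}(\ell,t,m)$ such that every $\ell$-chordal matroid with an irreducible array of width $m$ and order $f_{\ref{lem:array}}(\ell,t,m)$ has a $t$-biclique.
\end{lemma}

\begin{proof}
We use induction on $m$. No array of width zero and order two is irreducible. In an irreducible array of width one, the $a_i$ are distinct and the $b_j$ are distinct, so the array is a biclique. Now let $m\geq 2$, and let $n$ be at least $t$, at least two, and at least $f_{\ref{lem:array}}(\ell,t,m')$ for all $m'<m$. It suffices to find a $t$-biclique or an irreducible array of smaller width and order $n$.

The \emph{status} of a vector records whether it is zero, an element of $E$, or neither. By (R1), we may pass to a subarray of order $\ell n+\ell$ in which, for each set of positions in an $\ell\times\ell$ subarray, the status of the sum of the entries in these positions is independent of the choice of that subarray. Discard the last $\ell$ rows and columns. Then, for each $S$, either $S$ varies along rows or $x^S_{ij}$ is independent of $j$. The corresponding statement holds for columns.

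Split the rows into $\ell$ consecutive blocks of size $n$, and do the same for the columns. Choose rows $i_1,\dots,i_\ell$ and columns $j_1,\dots,j_\ell$, one from each block, and put $i_{\ell+1}=i_1$. Regard the $2\ell$ cells $(i_h,j_h)$ and $(i_{h+1},j_h)$ as the edges of a cycle graph whose vertices are the chosen rows and columns. The $2\ell m$ entries in these cells sum to zero. Either two of them are equal, or Lemma~\ref{lem:basic}(v) applies to them. In both cases, there is a set $J$ of at least two and at most $\ell-1$ positions whose entries have their sum in $E\cup\{0\}$. The status of this sum does not change when a chosen row or column is moved within its block.

Suppose first that $J$ lies in one cell, where it occupies the set $S\subseteq[m]$. On an $n\times n$ subarray, $x^S_{ij}$ is always in $E$ or is always zero. In the first case, replace the entries indexed by $S$ with their sum. In the second, delete them. The result is an irreducible array of smaller width.

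We may now assume that $J$ meets at least two cells. The cells meeting $J$ are the edges of a disjoint union of paths. Thus there are distinct ends $p$ and $q$ of these paths that are not joined by such a cell. Each of $p$ and $q$ lies in exactly one cell meeting $J$. As $p$ and $q$ move within their blocks, the sum over $J$ takes the form $\alpha(p)+\beta(q)+\gamma$, where $\alpha(p)$ and $\beta(q)$ are the contributions of those two cells and $\gamma$ is constant. If $\alpha$ and $\beta$ are both injective, then this sum is not identically zero. Hence it is always in $E$, and we have an $n$-biclique.

By symmetry, we may therefore assume that $p$ is a row and that $\alpha$ is not injective. Let $S\neq\emptyset$ be the set that $J$ occupies in the cell at $p$. Then $x^S_{ij}$ is independent of $i$. Delete the entries indexed by $S$, and add $x^S_{ij}$ to $b_j$. For $S'\subseteq[m]-S$, the set $[m]-S'$ varies along columns if and only if $[m]-(S\cup S')$ does. So the new array is irreducible, and it has smaller width.
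\end{proof}

\begin{theorem}\label{thm:split}
For all $\ell$, $t$, $m$, and $n$, there is an integer $N=f_{\ref{thm:split}}(\ell,t,m,n)$ with the following property. Let $M$ be an $\ell$-chordal matroid with no $t$-biclique. Suppose that there are vectors $a_i$ and $b_j$ and sets $W_{ij}\subseteq E$ such that $|W_{ij}|\leq m$ and $\sigma(W_{ij})=a_i+b_j$ whenever $1\leq i<j\leq N$. Then there are an $n$-subset $I$ of $[N]$, a vector $c$, and sets $W'_{ij}\subseteq W_{ij}$ such that
\[
b_j+\sigma(W'_{ij})=c\qquad\text{for all $i<j$ in $I$.}
\]
\end{theorem}

\begin{proof}
By Ramsey's Theorem, we may assume that the sets $W_{ij}$ all have the same size $m'$. Write $W_{ij}=\{x^1_{ij},\dots,x^{m'}_{ij}\}$. Applying (R2) repeatedly, we find an index set $I$, as large as we please, on which every function $x^S_{ij}$ has one of the four forms in (R2). Take the lower half of $I$ as the rows of an array and the upper half as its columns. By Lemma~\ref{lem:array}, this array is not irreducible. Hence there is a set $S$ such that, for $i<j$ in $I$, the vector $x^S_{ij}$ is independent of $j$ and $x^{[m']-S}_{ij}$ is independent of $i$. In the identity
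\[
b_j+x^{[m']-S}_{ij}=a_i+x^S_{ij},
\]
the left side is independent of $i$ and the right side is independent of $j$. Thus both sides are constant, and we take $W'_{ij}=\{x^\mu_{ij}:\mu\notin S\}$.
\end{proof}

\section{Distance in matroids with no long holes}\label{sec:distance}

Chordal graphs are known to be hyperbolic~\cite{BKM}. In a matroid, the closure of a walk in $\Gamma(M)$ may contain elements far from that walk, so the graph argument does not carry over. By Lemma~\ref{lem:basic}(iii), however, the distance involved is at most logarithmic. We show that this is enough. A \emph{geodesic} is a shortest path in $\Gamma(M)$.

\begin{lemma}\label{lem:detour}
Let $M$ be $\ell$-chordal. Let $P$ be a geodesic and $\gamma$ a walk in $\Gamma(M)$ with the same ends, and suppose that their lengths add up to at most $m$, where $m\geq 1$. Put $\lambda=\lceil\log(\ell m)\rceil+1$. Then every vertex of $P$ is within distance $(10\ell+3)\lambda$ of $\gamma$.
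\end{lemma}

\begin{proof}
We may assume that $P$ has an edge. Choose a short circuit for each edge of $P$ and of $\gamma$, and replace $M$ by the flat that these circuits span. This does not decrease distances, and $P$ remains a geodesic. Now $r(M)\leq\ell m$. By Lemma~\ref{lem:basic}, every element is within distance $\lambda$ of a vertex of $P$ or $\gamma$; the closure of any set lies within distance $\lambda$ of that set; and the spans of two sets at distance at least $2\lambda$ meet only in zero.

Suppose that a vertex $c$ of $P$ has $d(c,\gamma)>(10\ell+3)\lambda$. Let $p$ and $q$ be the two vertices of $P$ at distance $10\ell\lambda$ from $c$, and let $P'$ be the subpath between them. Then $d(p,q)=20\ell\lambda$ and $d(P',\gamma)>3\lambda$. Let $\gamma'$ be the walk from $p$ to $q$ formed by $\gamma$ and the rest of $P$.

Let $X$ and $Y$ be the closures of the balls of radius $4\lambda$ about $p$ and $q$. These flats are connected, and they lie within distance $5\lambda$ of $p$ and $q$, respectively. Hence $Z=\spn{X\cup Y}$ is the direct sum of $\spn X$ and $\spn Y$. Moreover, $E\cap Z=X\cup Y$. To see this, take $g\in E\cap Z$, and assume by symmetry that $d(g,X)\leq\lambda$. Then $\spn{X\cup\{g\}}\cap\spn Y=\{0\}$, so $g\in X$.

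Let $A$ be the set of elements of $E-Z$ within distance $\lambda$ of $P'$, and let $B=E-(Z\cup A)$. We first show the following.

\begin{sublemma}\label{sub:separate}
No element of $A$ is within distance $\lambda+1$ of $\gamma'$. If $S_A\subseteq A$, $S_B\subseteq B$, and $\sigma(S_A)+\sigma(S_B)\in Z$, then $\sigma(S_A)$ and $\sigma(S_B)$ are both in $Z$.
\end{sublemma}

Suppose that $a\in A$ is within distance $\lambda+1$ of a vertex $w$ of $\gamma'$. Take a vertex $v$ of $P'$ with $d(a,v)\leq\lambda$. As $d(v,w)\leq 2\lambda+1$, the vertex $w$ is not on $\gamma$, so it is on $P$ but not in the interior of $P'$. Since $P$ is a geodesic, $v$ is within distance $2\lambda+1$ of $p$ or $q$. Thus $a\in X\cup Y$, a contradiction. Each element of $B$ is within distance $\lambda$ of $\gamma'$, so no short circuit meets both $A$ and $B$. Now add a subset of $X\cup Y$ to $S_A\cup S_B$ to form a cycle, and apply Lemma~\ref{lem:basic}(i). This gives~\ref{sub:separate}.

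\begin{sublemma}\label{sub:attach}
Each of $A$ and $B$ has a component $D$ modulo $Z$ such that $\spn D\cap Z$ is contained in neither $\spn X$ nor $\spn Y$.
\end{sublemma}

Suppose that $A$ has no such component. Group with $X$ the components $D$ for which $\spn D\cap Z\subseteq\spn X$, and group the others with $Y$. This expresses $M|(A\cup X\cup Y)$ as a direct sum with $p$ and $q$ in different summands. But the short circuits along $P'$ avoid $B$ and connect $p$ to $q$, a contradiction. The same argument applies to $B$ because, by~\ref{sub:separate}, the short circuits along $\gamma'$ avoid $A$. Thus~\ref{sub:attach} holds.

\medskip
For each of the two components given by~\ref{sub:attach}, choose a vector of $\spn D\cap Z$ with nonzero projection on $\spn X$. Adjoin the two projections to $M|X$ as new elements, allowing parallel pairs. The resulting matroid is connected, so it has a cocircuit containing both new elements. Hence some functional $\varphi$ on $\spn X$ takes the value $1$ on both projections and has its kernel spanned by elements of $X$. Choose a functional $\psi$ on $\spn Y$ in the same way. Extend $\varphi$ and $\psi$ to $V$ so that $\varphi$ vanishes on $Y$ and $\psi$ vanishes on $X$. The subspace
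\[
H=\{z\in Z:\varphi(z)=\psi(z)=0\}
\]
is spanned by elements of $M$. By Lemma~\ref{lem:two functionals}, each of $A$ and $B$ contains a circuit modulo $Z$ on whose sum both $\varphi$ and $\psi$ equal $1$. Choose such sets $P_A\subseteq A$ and $P_B\subseteq B$ of minimum size.

\begin{sublemma}\label{sub:hole}
The image of $P_A\cup P_B$ is a hole of $M/H$.
\end{sublemma}

By~\ref{sub:separate}, the set $P_A\cup P_B$ is a circuit modulo $H$. Suppose that $g\in E$ is congruent modulo $H$ to $\sigma(S_A)+\sigma(S_B)$, where $S_A\subseteq P_A$ and $S_B\subseteq P_B$. If $g\in Z$, then $S_A\in\{\emptyset,P_A\}$ and $S_B\in\{\emptyset,P_B\}$, so $\varphi(g)=\psi(g)$. As $g\in X\cup Y$, it follows that $g\in H$. If $g\in A$, then $S_B\in\{\emptyset,P_B\}$ by~\ref{sub:separate}. Complementing both sets if necessary, we may assume that $S_B=\emptyset$. Then $S_A$ is a nonempty proper subset of $P_A$. If $|S_A|\geq 2$, then $(P_A-S_A)\cup\{g\}$ contradicts the choice of $P_A$. So $g$ has the same image as an element of $P_A$. The case $g\in B$ is symmetric, and~\ref{sub:hole} follows.

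\medskip
By Lemma~\ref{lem:contract}(i), we deduce that $|P_A|\leq\ell$. Since $\sigma(P_A)$ has nonzero projections on both $\spn X$ and $\spn Y$, some circuit contained in $X\cup Y\cup P_A$ meets both $X$ and $Y$. Hence there is a path from $X$ to $Y$ with all of its vertices within distance $\lambda$ of $X\cup Y\cup P_A$. Along this path, the distance from $p$ takes every integer value strictly between $6\lambda$ and $20\ell\lambda-6\lambda$. Each of these values is within $\lambda$ of $d(p,a)$ for some $a\in P_A$. Therefore
\[
20\ell\lambda-12\lambda-1\leq\ell(2\lambda+1),
\]
a contradiction.
\end{proof}

The passage from a logarithmic bound to a constant one is a standard argument in metric geometry; compare~\cite[Theorem~III.H.1.7]{BH}.

\begin{corollary}\label{cor:thin}
There is a positive integer $\delta$, depending only on $\ell$, with the following property. Let $P$ and $P'$ be geodesics of equal length in an $\ell$-chordal matroid that start at the same element $o$ and end at elements $y$ and $y'$ with $d(y,y')\leq 2$. If $v\in P$ and $v'\in P'$ are equally far from $o$, then $d(v,v')\leq\delta$.
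\end{corollary}

\begin{proof}
Choose a vertex $c$ of $P$ for which $\Delta=d(c,P')$ is a maximum, and assume that $\Delta\geq 3$. Let $P_0$ be the subpath of $P$ consisting of the vertices within distance $2\Delta$ of $c$. Join each end of $P_0$ to $P'$ by a shortest path. If that end is at distance $2\Delta$ from $c$, then this path stays at distance at least $\Delta$ from $c$. Otherwise, the end is $o$ or $y$, and the path has length at most two, so it stays at distance at least $\Delta-2$ from $c$.

These two paths and the segment of $P'$ between them form a walk of length at most $8\Delta$ with the same ends as $P_0$. By Lemma~\ref{lem:detour},
\[
\Delta-2\leq(10\ell+3)(\lceil\log(12\ell\Delta)\rceil+1).
\]
So $\Delta$ is bounded in terms of $\ell$. Finally, a vertex of $P'$ within distance $\Delta$ of $v$ is within distance $\Delta$ of $v'$. Hence $d(v,v')\leq 2\Delta$.
\end{proof}

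\section{The localization theorem}\label{sec:local}

The \emph{density} of a nonempty simple graph $G$ is $|E(G)|/|V(G)|$. A map from $V(G)$ to $E$ is \emph{nonexpanding} if adjacent vertices are sent to equal or adjacent vertices of $\Gamma(M)$. The goal of this section is the next theorem. It is essential that $\rho$ does not depend on $t$.

\begin{theorem}\label{thm:local}
There is an integer $\rho$, depending only on $\ell$, and, for every $t$, a positive integer $f_{\ref{thm:local}}(\ell,t)$, with the following property. Let $M$ be an $\ell$-chordal matroid with no $t$-biclique, and let $G$ be a graph of positive density $c$ with a nonexpanding map to $E$. Then $G$ has a subgraph of density at least $c/f_{\ref{thm:local}}(\ell,t)$ whose image has diameter at most $\rho$, measured in $\Gamma(M)$.
\end{theorem}

Before the proof, we study a breadth-first search of $\Gamma(M)$. Fix a root in each component of $\Gamma(M)$, and fix a linear order on $E$. The \emph{level} $\lev(x)$ of an element $x$ is its distance from the root of its component. If $x$ is not a root, its \emph{parent} $\pi(x)$ is the first of its neighbors of level $\lev(x)-1$. With $\delta$ as in Corollary~\ref{cor:thin}, fix an even integer $R$, depending only on $\ell$, such that
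\begin{equation}\label{eq:R}
R/2-\delta\ell>2\log\bigl(\ell(R+1+\delta)\bigr)+1 .
\end{equation}

\begin{lemma}\label{lem:branch}
For every $t$, there is an integer $f_{\ref{lem:branch}}(\ell,t)$ with the following property. Let $M$ be an $\ell$-chordal matroid with no $t$-biclique, let $x\in E$, and let $L\geq R$. As $y$ ranges over the neighbors of $x$ of level $L$, the element $\pi^R(y)$ takes fewer than $f_{\ref{lem:branch}}(\ell,t)$ values.
\end{lemma}

\begin{proof}
Suppose that $y_1,\dots,y_N$ are neighbors of $x$ of level $L$ with distinct images under $\pi^R$, where $N$ is sufficiently large in terms of $\ell$ and $t$. Put $y_j^h=\pi^h(y_j)$ for $0\leq h\leq R$. For each $h$, the elements $y_1^h,\dots,y_N^h$ are distinct. Choose a short circuit $Q_j^0$ containing $x$ and $y_j^0$ and, for $h\in[R]$, a short circuit $Q_j^h$ containing $y_j^{h-1}$ and $y_j^h$.

By Corollary~\ref{cor:thin} and Lemma~\ref{lem:basic}(ii), any two of the elements $y_j^R$ lie in a circuit with at most $\delta\ell$ elements. Apply Theorem~\ref{thm:split} to these circuits, with $a_j=b_j=y_j^R$, and discard the least index of the resulting set. We obtain a vector $c$ and many indices $j$, each with a set $T_j$ such that $y_j^R\in T_j$ and $\sigma(T_j)=c$. Moreover, $T_j$ is a proper subset of a circuit with at most $\delta\ell$ elements. In particular, $T_j$ is independent and lies within distance $\delta\ell$ of $y_j^R$. Let
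\[
U_j=\spn{Q_j^0\cup\dots\cup Q_j^R\cup T_j},\qquad\text{so that}\qquad\dim U_j\leq\ell(R+1+\delta).
\]

\begin{sublemma}\label{sub:twins}
After renumbering, there is a linear isomorphism $\theta\colon U_1\to U_2$ such that
\begin{enumerate}[(a)]
\item $\theta(E\cap U_1)=E\cap U_2$, and $\theta(y_1^h)=y_2^h$ for all $h$;
\item $\theta$ fixes every vector of $Z=U_1\cap U_2$, and $x,c\in Z$; and
\item $E\cap(U_1+U_2)\subseteq U_1\cup U_2$.
\end{enumerate}
\end{sublemma}

By the pigeonhole principle, we may assume that there are isomorphisms $\theta_j$ from a fixed space onto $U_j$ under which the preimages of $E\cap U_j$, $x$, $c$, and each $y_j^h$ are independent of $j$. By Ramsey's Theorem, we may pass to $2t+1$ indices such that, for all vectors $u$ and $u'$ of the fixed space, the status of $\theta_i(u)+\theta_j(u')$ is the same for all $i<j$. Taking $u'=u$, we see that $\theta_j(u)$ is a constant or an injective function of $j$.

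Suppose that it is injective for both $u$ and $u'$. Then $\theta_i(u)+\theta_j(u')$ is not zero for $i<j$, since otherwise $\theta_2(u')=\theta_1(u)=\theta_3(u')$. It is not in $E$, since $M$ has no $t$-biclique. It follows that $U_1\cap U_2$ consists of the constant values, and that $\theta=\theta_2\theta_1^{-1}$ satisfies~\ref{sub:twins}.

\medskip
We now drop the subscript $1$, and put $F=E\cap U$. No $y^h$ is in $Z$, because $\theta(y^h)\neq y^h$.

\begin{sublemma}\label{sub:one component}
The elements $y^0,y^1,\dots,y^R$ lie in a single component $B$ of $F-Z$ modulo $Z$.
\end{sublemma}

Suppose that the component $D$ containing $y^h$ does not contain $y^{h-1}$. The subspaces $U'=\spn D+Z$ and $U''=\spn{F-D}+Z$ span $U$ and meet in $Z$. The linear map that agrees with $\theta$ on $U'$ and with the identity on $U''$ is injective, and it takes $F$ into $E$. It carries $Q^h$ to a short circuit containing $y^{h-1}$ and $\theta(y^h)$. The elements $y^h$ and $\theta(y^h)$ have the same level, so the definition of the parent of $y^{h-1}$ shows that $y^h$ precedes $\theta(y^h)$. Interchanging $U'$ and $U''$ gives a short circuit containing $\theta(y^{h-1})$ and $y^h$. As the parent of $\theta(y^{h-1})$ is $\theta(y^h)$, we also find that $\theta(y^h)$ precedes $y^h$. This contradiction proves~\ref{sub:one component}.

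\medskip
Let $z_0=\sigma(Q^0\cap B)$ and $z_1=\sigma(T\cap B)$. Both vectors lie in $\spn B\cap Z$. Both are nonzero, since $Q^0\cap B$ contains $y^0$ but not $x$, while $T\cap B$ contains $y^R$ and is independent. Define
\[
F^-=\{e\in F:\lev(e)\leq L-R/2\}\quad\text{and}\quad F^+=\{e\in F:\lev(e)\geq L-R/2\}.
\]
Comparing levels gives $d(Q^0,F^-)\geq R/2-1$ and $d(T,F^+)\geq R/2-\delta\ell$. By~\eqref{eq:R} and Lemma~\ref{lem:basic}(iv), we have $z_0\notin\spn{F^-}$ and $z_1\notin\spn{F^+}$. So there are functionals $\varphi$ and $\psi$ that vanish on $F^-$ and $F^+$, respectively, and satisfy $\varphi(z_0)=\psi(z_1)=1$.

By Lemma~\ref{lem:two functionals}, the set $B$ contains a circuit $P$ modulo $Z$ whose sum $g$ satisfies $\varphi(g)=\psi(g)=1$. Choose $P$ of minimum size. It is contained in neither $F^-$ nor $F^+$, so it has two elements whose levels differ by at least two. Thus no short circuit contains $P$.

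On the other hand, $P$ is independent and $\spn P\cap Z=\{0,g\}$. If $S$ is a proper subset of $P$ with $|S|\geq 2$, then $\sigma(S)\notin E$, since otherwise $(P-S)\cup\{\sigma(S)\}$ would contradict the choice of $P$. Hence $\cl(P)\subseteq P\cup\{g\}$. If $g\in E$, then $P\cup\{g\}$ is a hole. If $g\notin E$, then $P$ and $\theta(P)$ are independent flats whose spans meet in $\{0,g\}$, so $P\cup\theta(P)$ is a circuit. By~\ref{sub:twins}(b) and (c), every element of its closure lies in $\spn P$ or $\spn{\theta(P)}$, so this circuit is a hole. In both cases, $P$ is contained in a hole, which must be short. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We show that one may take $\rho=4R+1$ and $f_{\ref{thm:local}}(\ell,t)=3m$, where $m=f_{\ref{lem:branch}}(\ell,t)$. Define the \emph{anchor} of an element $x$ to be $\pi^R(x)$ if $\lev(x)\geq R$, and to be the root of its component otherwise. The anchor of a vertex of $G$ is the anchor of its image. The neighbors of $x$ occupy at most three levels. By Lemma~\ref{lem:branch}, the element $x$ and its neighbors have at most $3(m-1)+2\leq 3m$ anchors in total.

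Partition the edges of $G$ according to the unordered pair of anchors of their ends, and regard each part as a subgraph with no isolated vertices. Every vertex lies in at most $3m$ parts, so some part has density at least $c/(3m)$. The image of each vertex of this part is within distance $R$ of one of its two anchors, and these anchors are at distance at most $2R+1$. The theorem follows.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

It remains to find a dense graph to which Theorem~\ref{thm:local} can be applied, both in $M$ and after any bounded contraction.

\begin{lemma}\label{lem:greedy}
Let $M$ be $\ell$-chordal, and let $c$ be a positive integer. If $|E|>2c\,r(M)$, then there is a graph $G$ of density at least $c$, with $V(G)\subseteq E$, that has the following property. For each subspace $Z$ spanned by elements of $M$, we can delete at most $|Z|$ vertices from $G$ so that the remaining vertices lie outside $Z$ and the quotient map is a nonexpanding map from the remaining graph to $E(M/Z)$.
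\end{lemma}

\begin{proof}
For an independent flat $X$, define a graph $G_X$ as follows. Its vertices are the elements $x\notin X$ for which $X\cup\{x\}$ is an independent flat. Two vertices $x$ and $y$ are adjacent if $X\cup\{x,y\}$ is not an independent flat. Subsets of independent flats are independent flats, so the vertex set of $G_{X\cup\{x\}}$ is obtained from that of $G_X$ by removing $x$ and its neighbors.

Start with $X=\emptyset$, so that $V(G_X)=E$, and repeatedly add to $X$ a vertex of degree less than $2c$. There are at most $r(M)$ steps, and each removes at most $2c$ vertices. Hence the process stops at a nonempty graph $G=G_X$ of minimum degree at least $2c$.

No two vertices of $G$ are congruent modulo $\spn X$, so at most $|Z|$ of them lie in $Z+\spn X$. Delete these, and let $xy$ be a remaining edge. By Lemma~\ref{lem:basic}(v), there is a short circuit of the form $\{x,y,g\}\cup S$ with $S\subseteq X$. Write it as a disjoint union of circuits modulo $Z$. The one containing $x$ contains $y$ or $g$, since $x\notin Z+\spn X$. Likewise, the one containing $y$ contains $x$ or $g$. Thus $x$ and $y$ lie in the same one, and their images are equal or adjacent in $\Gamma(M/Z)$.
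\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:turan}]
Since a $4^t$-biclique gives an $M(K_{t,t})$-restriction, it suffices to prove the bound for an $\ell$-chordal matroid $M$ with no $t$-biclique. Let $\rho$ be as in Theorem~\ref{thm:local}, and put
\[
w=\rho\ell\qquad\text{and}\qquad n=f_{\ref{thm:split}}(\ell,t,w,4).
\]
Let $N$ be given by (R4) for this $n$ and the function $g(i)=2^{wi^2}$. Put
\[
s=wN^2\qquad\text{and}\qquad m=f_{\ref{thm:local}}\bigl(\ell,f_{\ref{lem:contract}}(t,s)\bigr).
\]
Define $c_N=1$, and define $c_{j-1}=mc_j+2^s$ for $j\in[N]$. Suppose that $|E|>2c_0\,r(M)$, and let $G_0$ be the graph given by Lemma~\ref{lem:greedy} for $c=c_0$.

For $j=1,2,\dots,N$, we construct a subspace $Z_j$ spanned by at most $wj^2$ elements, a subgraph $G_j$ of $G_{j-1}$, a vertex $u_j$ of $G_j$, and sets $W_{ij}\subseteq E$ for $i<j$. We start with $Z_1=\{0\}$.

Given $Z_j$ and a graph $G_{j-1}$ of density at least $c_{j-1}$, delete the vertices that Lemma~\ref{lem:greedy} specifies for $Z_j$. This lowers the density by at most $2^s$. By Lemma~\ref{lem:contract}, we may apply Theorem~\ref{thm:local} in $M/Z_j$. It gives a subgraph $G_j$ of density at least $c_j$ whose vertices lie outside $Z_j$ and whose image has diameter at most $\rho$ in $\Gamma(M/Z_j)$. Choose any vertex $u_j$ of $G_j$.

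For $i<j$, the construction will ensure that $u_i\in Z_j$, so $u_i\neq u_j$. Both elements are vertices of $G_i$. By Lemma~\ref{lem:basic}(ii), applied in $M/Z_i$, there is a set $W_{ij}\subseteq E-\{u_i,u_j\}$ with $|W_{ij}|\leq w$ such that
\begin{equation}\label{eq:circuit}
W_{ij}\cup\{u_i,u_j\}\text{ is a circuit modulo }Z_i .
\end{equation}
If $u_i$ and $u_j$ have the same image, then $W_{ij}$ is empty. Let $Z_{j+1}$ be spanned by $Z_j$, $u_j$, and the sets $W_{ij}$ with $i<j$. At most $wj$ elements are added, so the construction can continue.

For $i<j$, the vector $u_i+u_j+\sigma(W_{ij})$ lies in $Z_i$, which has at most $g(i)$ vectors. By (R4), there are $n$ indices on which this vector depends only on $i$. Call it $z_i$. Apply Theorem~\ref{thm:split} with $a_i=u_i+z_i$ and $b_j=u_j$. We obtain indices $i<j<i'<j'$ and sets $W\subseteq W_{ij}$ and $W'\subseteq W_{i'j'}$ such that
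\[
u_{j'}+\sigma(W')=u_j+\sigma(W)\in Z_{j+1}\subseteq Z_{i'} .
\]
But $W'\cup\{u_{j'}\}$ is a nonempty proper subset of $W_{i'j'}\cup\{u_{i'},u_{j'}\}$, contradicting~\eqref{eq:circuit}. We conclude that $|E|\leq 2c_0\,r(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that one may take
\[
f_{\ref{thm:main}}(k)=f_{\ref{thm:turan}}\bigl(k,f_{\ref{lem:biclique flats}}(k)\bigr).
\]
If (i) fails, then $M$ has no hole with more than $k$ elements. By Theorem~\ref{thm:turan}, it has an $M(K_{t,t})$-restriction for $t=f_{\ref{lem:biclique flats}}(k)$. Binary representations are unique, so this restriction gives a $t$-biclique. By Lemma~\ref{lem:biclique flats}, one of (ii)--(v) holds.
\end{proof}

We finish by deriving Theorem~\ref{thm:circuit} from the splitting theorem.

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
Suppose that $M$ has none of the listed flats. A circuit is a ladder, so $M$ is $\ell$-chordal for $\ell=k$. By Lemma~\ref{lem:biclique flats}, it has no $t$-biclique for $t=f_{\ref{lem:biclique flats}}(k)$. Let $N=f_{\ref{thm:split}}(k,t,k,4)$.

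Let $C$ be a circuit of $M$. The tree $T_C$ has $|C|$ leaves and maximum degree at most $k$. If $|C|$ is sufficiently large, then $T_C$ has a path whose edges, in order, are $e_1,\dots,e_N$. Let $r_i$ be the label of $e_i$, and let $C_i$ be the set of pendant labels on the side of $e_i$ where the path starts. Then
\[
\emptyset\neq C_1\subsetneq C_2\subsetneq\dots\subsetneq C_N\subsetneq C\qquad\text{and}\qquad r_i=\sigma(C_i).
\]
In particular, the elements $r_i$ are distinct. For $i<j$, let $F_{ij}$ be the flat spanned by the short circuits at the vertices between $e_i$ and $e_j$. It is connected, contains $r_i$ and $r_j$, and satisfies
\[
F_{ij}\subseteq\spn{C_j}\cap\spn{C-C_i}.
\]
Let $W_{ij}\cup\{r_i,r_j\}$ be a smallest circuit of $M|F_{ij}$ containing $r_i$ and $r_j$, where $r_i,r_j\notin W_{ij}$. As observed in~\cite[Section~3]{Ge}, every circuit through $r_i$ and $r_j$ in the closure of this circuit spans that closure. So the closure is a ladder, and $|W_{ij}|\leq k$.

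By Theorem~\ref{thm:split}, there are indices $i<j<i'<j'$ and sets $W\subseteq W_{ij}$ and $W'\subseteq W_{i'j'}$ such that $r_j+\sigma(W)=r_{j'}+\sigma(W')$. This vector is nonzero because $W\cup\{r_j\}$ is a nonempty proper subset of a circuit. It lies in both $\spn{C_j}$ and $\spn{C-C_{i'}}$. However, $C_j$ and $C-C_{i'}$ are disjoint and their union is a proper subset of $C$, so their spans meet only in zero. This contradiction shows that $|C|$ is bounded in terms of $k$.
\end{proof}

\end{document}
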